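# Recombination of spin and charge in an array of coupled chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward scattering model of chains coupled by a transverse hopping $t_\perp$ is treated for any number of chains, to all orders in the hopping and in the interaction. An interchange of space and time gives an exact representation of the Green function. The infinite array is shown to be a Fermi liquid for every $t_\perp\neq0$ and all charge and spin velocities $u_\rho,u_\sigma>0$, with quasiparticle weight $2\sqrt{u_\rho u_\sigma}/(u_\rho+u_\sigma)$ on the whole Fermi surface. For an open array of finite width, the asymptotic Green function is a product of at most five power laws, obtained in closed form. The free energy is exactly quadratic in the hopping.

PACS: 71.10.Pm, 71.10.Ay

---

Whether the separation of spin and charge survives the passage from one to two dimensions is an old question [1]. Fabrizio and Parola (FP) [2] isolated it in a model whose chains have different charge and spin velocities but no anomalous exponents. They solved the case of two chains, where the electron breaks into three excitations. For $N$ chains they worked to first order in $t_\perp$, and left open whether the two dimensional array is a Fermi liquid (FL).

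Later work has approached the array by approximations or by changing the model. The random phase approximation (RPA) in the hopping [3,4] gives a quasiparticle everywhere on the Fermi surface except at transverse momentum $p=\pm\pi/2$. It is exact for hopping of infinite range, but has no small parameter at low energy for nearest neighbor hopping, and the meaning of its poles has been disputed [5]. FL behavior is also found in infinite transverse dimension [6], and by higher dimensional bosonization for long range forces [7]. Exact Green functions are known when interchain forces are added so that the interaction commutes with the hopping [8]. A two dimensional FL has been constructed rigorously in other models at weak coupling [9].

In this Letter we answer the question for the FP model itself, at arbitrary coupling. At every point of the Fermi surface of the infinite array we find a quasiparticle peak whose width vanishes faster than its energy, and a jump in the momentum distribution. The Fermi momentum (measured from that of one chain), the weight and the velocity along the chains are

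$$
k_F(p)=\frac{2t_\perp\cos p}{\sqrt{u_\rho u_\sigma}},\qquad
Z=\frac{2\sqrt{u_\rho u_\sigma}}{u_\rho+u_\sigma},\qquad
u_r=\frac{2u_\rho u_\sigma}{u_\rho+u_\sigma}. \tag{1}
$$

The RPA values [4] are therefore exact where that approximation has a pole, while its loss of the quasiparticle at $p=\pm\pi/2$ is spurious. We also extend the energy and the asymptotic Green function of FP to every $N$, and correct their Fermi momentum.

The method is to evolve the fields in $x$ instead of $t$, as is often done for free chiral electrons and edge plasmons [10]. We justify it for the interacting array by rotating the quantization line, using the Tomonaga–Schwinger equation and the known role of Schwinger terms in ordered products [11]. As in light front quantization [12], the vacuum then becomes trivial.

With $g_4$ interactions alone the two directions of motion decouple, so we keep the right movers. Let $\psi_j=(\psi_{j\uparrow},\psi_{j\downarrow})$ be the field on chain $j$, with normal ordered densities $n_{j\uparrow},n_{j\downarrow}$. At zero chemical potential the Hamiltonian is

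$$
H=u_\rho K_\rho+u_\sigma K_\sigma-T,\qquad
K_{\rho,\sigma}=\frac\pi2\sum_j\int dx:(n_{j\uparrow}\pm n_{j\downarrow})^2:, \tag{2}
$$

$$
T=\int dx\,J(x),\qquad J=\sum_{ij}\tau_{ij}\,\psi_i^\dagger\psi_j .
$$

For now $\tau$ is any real symmetric $N\times N$ matrix with zero diagonal. As in Ref. [2], the model is defined by the continuum bosonized operators, and the chains are infinitely long.

The operators $K_\rho$ and $K_\sigma$ are nonnegative and commute. Their sum $K$ is the total momentum and commutes with $T$. Their difference is

$$
D=K_\rho-K_\sigma=2\pi\sum_j\int dx\,n_{j\uparrow}n_{j\downarrow}. \tag{3}
$$

All these operators annihilate the Fermi sea $|0\rangle$ of the decoupled chains, although $|0\rangle$ is not the ground state of $H$ when $\tau\neq0$. We write

$$
u_\rho=ue^{\theta},\qquad u_\sigma=ue^{-\theta},
$$

so that $Z=1/\cosh\theta$ and $u_r=Zu$.

Let $\psi^0(x,t)$ and $J^0(x,t)$ be the fields evolved at $\tau=0$. Apart from a Klein factor, $\psi^0$ is the product of a charge and a spin vertex operator. Each has dimension $1/4$ and depends only on $y_\nu=x-u_\nu t$, with $\nu=\rho,\sigma$. Independent maps $y_\nu\to\kappa_\nu y_\nu+\text{const}$ with $\kappa_\nu>0$ thus act as unitary transformations combined with a rescaling of the field by $(\kappa_\rho\kappa_\sigma)^{-1/4}$.

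Fix any unit of velocity and consider the lines

$$
x=s+(1-\lambda)r,\qquad t=s-\lambda r,\qquad 0\le\lambda\le1, \tag{4}
$$

labelled by $(\lambda,s)$ and parametrized by $r=x-t$. They are lines of constant $t$ at $\lambda=0$ and of constant $x$ at $\lambda=1$. Along them $dy_\nu/dr=\kappa_\nu=1-\lambda+\lambda u_\nu>0$. On each line $\psi^0$ is therefore a rescaled canonical Fermi field. With $\kappa=\sqrt{\kappa_\rho\kappa_\sigma}$ and spin indices suppressed,

$$
\begin{aligned}
\{\psi^0_i(r),\psi_j^{0\dagger}(r')\}&=\kappa^{-1}\delta_{ij}\,\delta(r-r'),\\
[J^0(r),\psi^0_i(r')]&=-\kappa^{-1}\delta(r-r')\sum_j\tau_{ij}\psi_j^0(r),\\
[J^0(r),J^0(r')]&=-\frac{i\,{\rm tr}\,\tau^2}{\pi\kappa^2}\,\delta'(r-r').
\end{aligned} \tag{5}
$$

No point splitting is needed in $J^0$, which multiplies fields on different chains. The last commutator is a pure Schwinger term, because its operator part is proportional to $[\tau,\tau]=0$.

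The same argument applies to any direction outside the cone between $x=u_\sigma t$ and $x=u_\rho t$. Hence $J^0$ commutes with all fields outside this cone, and a Heisenberg field depends on the hopping only inside its cone, between its own position and the initial line. That region is a bounded triangle for either initial line, $t=0$ or $x=0$. To study the fields in a bounded domain we may thus multiply the hopping by a smooth function $g(x,t)$ of compact support, equal to 1 on a large enough disc.

Define, by integration along the line $(\lambda,s)$,

$$
W=\int dr\,gJ^0,\qquad B=-\int dr\,r\,gJ^0 .
$$

By (4), $\partial_\lambda=-r\,\partial_s$ on any function of $(x,t)$, so $\partial_\lambda W=\partial_sB$. Let the unitary $U(\lambda,s)$ solve $\partial_\lambda U=iBU$ at $s=0$ and $\partial_sU=iWU$ everywhere, with $U(0,0)=1$. Then

$$
\partial_s\big[U^\dagger(\partial_\lambda-iB)U\big]
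=U^\dagger\big(i\partial_\lambda W-i\partial_sB+[B,W]\big)U=[B,W],
$$

which is a number by (5). Therefore $\partial_\lambda U=i(B+\text{number})U$ for all $s$.

Now turn the line about a fixed point $(x,t)$, whose coordinate is $r_0=x-t$. This requires $ds=r_0\,d\lambda$, so for a field $O$ at that point

$$
\frac{d}{d\lambda}\,U^\dagger OU=-i\,U^\dagger\Big[\int dr\,(r_0-r)\,gJ^0(r),\,O\Big]U. \tag{6}
$$

For $O=\psi^0$ the right side vanishes, since $(r_0-r)\delta(r-r_0)=0$. At $\lambda=0$, $U$ is the usual interaction picture propagator. The Heisenberg field of $H$ is thus

$$
\Psi(x,t)=U^\dagger\psi^0(x,t)\,U \tag{7}
$$

for *every* line (4) through $(x,t)$.

We evaluate (7) at $\lambda=1$. The dilation $y_\nu\to y_\nu/u_\nu$ turns $\psi^0(x,t)$ into $u^{-1/2}e^{iKt-iP_0x}\psi(0)e^{iP_0x-iKt}$, where $P_0=K_\rho/u_\rho+K_\sigma/u_\sigma$. With $g$ replaced by 1, as causality allows, it turns $W$ into $u^{-1}e^{-iP_0x}Te^{iP_0x}$. The equation $\partial_xU=iWU$ is then solved by $e^{-iP_0x}e^{iPx}$, with $P=P_0+T/u$. We obtain

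$$
\Psi(x,t)=u^{-1/2}R^\dagger\,e^{iKt-iPx}\,\psi(0)\,e^{iPx-iKt}R,\qquad
P=\frac{K\cosh\theta-D\sinh\theta+T}{u}. \tag{8}
$$

The unitary $R$ is the product of the dilation and $U(1,0)$. It is the same for all points of the domain, which can be as large as we wish.

It remains to identify the state. By (8), the fields $\chi_j(t)=\sqrt u\,\Psi_j(0,t)=R^\dagger\psi_j(-t)R$ obey canonical anticommutation relations in the variable $t$. In the ground state of $H$, the Fourier components of $\chi$ and $\chi^\dagger$ that lower the energy must annihilate the state. These are exactly the conditions that define the free Fermi sea. At temperature $1/\beta$, the equilibrium condition $\langle O_1(t)O_2\rangle=\langle O_2O_1(t+i\beta)\rangle$ and the anticommutators likewise give the Fermi distribution and Wick's theorem [13].

By causality, $e^{-iPx}\psi(y)e^{iPx}$ is built from the fields $\psi(y')$ in a bounded interval. Equation (8) therefore expresses $\Psi(x,t)$ through the $\chi(t')$ by a formula that does not contain $R$. It follows that *all equilibrium correlation functions are obtained by dropping $R$ from (8) and averaging in the free ensemble $e^{-\beta K}$.* At zero temperature this is the state $|0\rangle$, whatever the interaction and the hopping.

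The free energy follows at once. For $O=J^0$, the Schwinger term makes the right side of (6) equal to $-{\rm tr}\,\tau^2/\pi\kappa^2$. At the origin, $U^\dagger J^0U$ changes from $J(0)$ at $\lambda=0$ to $u^{-1}\sum\tau_{ij}\chi_i^\dagger\chi_j$ at $\lambda=1$, and the latter has zero average. Hence

$$
\langle J\rangle=\frac{{\rm tr}\,\tau^2}{\pi}\int_0^1\frac{d\lambda}{\kappa_\rho\kappa_\sigma}
=\frac{{\rm tr}\,\tau^2}{\pi}\,\frac{\ln(u_\rho/u_\sigma)}{u_\rho-u_\sigma}. \tag{9}
$$

Integrating over the strength of the hopping gives the change of free energy per unit length and per branch,

$$
\frac{\Delta F}{L}=-\frac{{\rm tr}\,\tau^2}{2\pi}\,\frac{\ln(u_\rho/u_\sigma)}{u_\rho-u_\sigma}. \tag{10}
$$

Second order perturbation theory is thus exact for every array and every temperature. For two chains and two branches, (10) is the ground state energy found by FP.

We turn to the Green function at zero temperature. A state of momentum $K=\omega>0$ above $|0\rangle$ is specified by the chain and spin labels of its particles and holes, and by the fractions of $\omega$ they carry. In these variables the space of states does not depend on $\omega$, and $T$ acts on the chain labels alone. Since $D$ contains no scale, it equals $\omega V$ with $V$ independent of $\omega$. Since $\pm D\le K$, we have $\|V\|\le1$. Thus $uP=\omega M+T$, where

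$$
M=\cosh\theta-V\sinh\theta,\qquad e^{-|\theta|}\le M\le e^{|\theta|}. \tag{11}
$$

Let $|j\rangle$ be the normalized state of one up electron on chain $j$ carrying all the momentum. For this spin component, (8) gives

$$
\langle\Psi_i(x,t)\Psi_j^\dagger(0,0)\rangle
=\frac1u\int_0^\infty\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\langle i|e^{ix(\omega M+T)/u}|j\rangle . \tag{12}
$$

Particle–hole conjugation preserves $K$ and $D$ and reverses $T$, and both $M$ and $T$ are real symmetric. The opposite ordering of the fields is therefore the same integral over $\omega<0$.

In the retarded function we may replace the step function $\Theta(t)$ by $\Theta(x)$. Indeed, at a fixed point $\partial_\lambda\Theta(s)=r\,\delta(s)$, while by (5) and (7) the anticommutator on the line $s=0$ is proportional to $\delta(r)$. Integrating over all $t$ and then over $x>0$, we find

$$
G_{ij}(k,\omega)=\langle i|\,(\omega M-uk+T)^{-1}|j\rangle,\qquad{\rm Im}\,\omega>0. \tag{13}
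$$

In this exact formula the interaction enters only as the frequency times a bounded operator. This is what makes low energies tractable at strong coupling.

By (3), $D$ acts on a single up electron by transferring a momentum $0<q<\omega$ to a down particle–hole pair on the same chain. The resulting state has squared norm $\int_0^\omega q\,dq=\omega^2/2$, so

$$
V|j\rangle=2^{-1/2}\,|jjj\rangle . \tag{14}
$$

Here $|jjj\rangle$ is a normalized state of an up particle, a down particle and a down hole, all on chain $j$. Let $Q$ project on states with more than one excitation. Eliminating these states from (13) gives

$$
G^{-1}=\omega\cosh\theta-uk+\tau-\Sigma,\qquad
\Sigma_{ij}=\omega^2\sinh^2\!\theta\;\langle i|V\mathcal GV|j\rangle, \tag{15}
$$

where $\mathcal G=[Q(\omega M-uk+T)Q]^{-1}$. From (11),

$$
\|\mathcal G\|\le e^{|\theta|}/{\rm Im}\,\omega . \tag{16}
$$

Hence $\Sigma\to0$ as $\omega\to0$ along the imaginary axis, and $G^{-1}(k,i0)=\tau-uk$. *The exact Fermi momenta of any array are the eigenvalues of $\tau/\sqrt{u_\rho u_\sigma}$.*

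For two chains FP gave the smaller shift $t_\perp\ln(u_\rho/u_\sigma)/(u_\rho-u_\sigma)$. By (9), that expression measures the number of electrons moved between the bands. The band occupations are not conserved, so they need not locate the singularity of $G$. The value $t_\perp/u$ agrees with the spectrum found by FP, whose gapless interband excitation lies at momentum $2t_\perp/u$.

We next find the long distance Green function of an open array of $N$ chains with nearest neighbor hopping $t_\perp>0$. The bands $a=1,\dots,N$ have

$$
\tau_a=2t_\perp\cos p_a,\qquad f_a(j)=\sqrt{\tfrac2{N+1}}\,\sin jp_a,\qquad p_a=\tfrac{\pi a}{N+1}.
$$

In (12) take both indices in band $a$, put $T'=T-\tau_a$, and extract the phase $e^{i\tau_ax/u}$. Under $(x,t)\to\Lambda(x,t)$ and $\omega\to\omega/\Lambda$, the operator in the exponent becomes $\omega M+\Lambda T'$.

For $\Lambda\to\infty$ this operator can be replaced by $\omega\Pi M\Pi$, where $\Pi$ projects on the kernel of $T'$. To see this, take a nonreal $\zeta$. The vector $\phi_\Lambda=(\omega M+\Lambda T'-\zeta)^{-1}|a\rangle$ is bounded, and $\|T'\phi_\Lambda\|=O(1/\Lambda)$. Every weak limit $\phi$ therefore lies in the kernel and solves $\Pi(\omega M-\zeta)\phi=|a\rangle$, which determines it uniquely. So the spectral measures converge, and (12), multiplied by $\Lambda$ and stripped of its phase, converges as a distribution in $t$.

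We thus need the part $\bar D$ of $D$ that commutes with $T$. In the band basis, $D/2\pi$ is the integral of a sum of normal ordered terms $\psi^\dagger_{a\uparrow}\psi_{c\uparrow}\psi^\dagger_{b\downarrow}\psi_{d\downarrow}$ with coefficients $\sum_jf_af_bf_cf_d$. A coefficient vanishes unless $p_a+p_b\equiv p_c+p_d \pmod{2\pi}$ for some choice of signs of the four momenta. The term commutes with $T$ if $\tau_a+\tau_b=\tau_c+\tau_d$. Now

$$
\cos(p+q_1)+\cos(p+q_2)-\cos(p+q_1+q_2)-\cos p
=4\sin\frac{q_1}2\,\sin\frac{q_2}2\,\cos\Big(p+\frac{q_1+q_2}2\Big). \tag{17}
$$

With $\bar a=N+1-a$, the surviving terms therefore have $\{a,b\}=\{c,d\}$, or else $b=\bar a$ and $d=\bar c$. They are the terms of

$$
X=\sum_{ab}:\big(\psi^\dagger_{a\uparrow}\psi_{a\uparrow}\psi^\dagger_{b\downarrow}\psi_{b\downarrow}
+\psi^\dagger_{a\uparrow}\psi_{b\uparrow}\psi^\dagger_{b\downarrow}\psi_{a\downarrow}
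+\psi^\dagger_{a\uparrow}\psi_{b\uparrow}\psi^\dagger_{\bar a\downarrow}\psi_{\bar b\downarrow}\big): .
$$

Since $f_{\bar a}(j)=(-1)^{j+1}f_a(j)$, each distinct term has the coefficient

$$
\sum_jf_a^2f_b^2=\frac{1+\frac12\delta_{ab}+\frac12\delta_{a\bar b}}{N+1}.
$$

Group the bands into blocks $A=\{a,\bar a\}$ of size $n_A$. Every block has $n_A=2$, except that for odd $N$ the central band forms a block with $n_A=1$. A term joining two blocks occurs once in $X$ and has coefficient $1/(N+1)$. A term within a block of size 2 occurs twice and has coefficient $3/[2(N+1)]$. The term within the central block occurs three times and has coefficient $2/(N+1)$. If $X^A$ denotes $X$ restricted to block $A$, then

$$
\bar D=\frac{2\pi}{N+1}\int dx\,\Big(X-\sum_A\frac{X^A}{n_A+2}\Big). \tag{18}
$$

Introduce the total spin current $\mathbf S$ and the pseudospin current $\mathbf I$ [14], with $I^+=\sum_a\psi^\dagger_{a\uparrow}\psi^\dagger_{\bar a\downarrow}$ and $I^z$ equal to half the total density. They generate commuting $SU(2)$ current algebras of level $N$. Their restrictions to a block have level $n_A$. We use two standard results [15]. At level $n$, the operator $\frac{2\pi}{n+2}:\mathbf S^2:$ is a stress tensor, under which a primary doublet has dimension $3/[4(n+2)]$. The difference between the stress tensors of an algebra and of a subalgebra is a stress tensor that commutes with the subalgebra. Such decompositions have been used to find the velocities of other chiral models [16].

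Call the integrated stress tensors $K_S$, $K_I$, $K_S^A$ and $K_I^A$. The three sums in $X$ are the quartic parts of $(I^z)^2-(S^z)^2$, of $-S^+S^-$ and of $I^+I^-$. The bilinear parts of $\mathbf I^2$ and $\mathbf S^2$ are equal multiples of the kinetic energy, because $\psi_{a\downarrow}\leftrightarrow\psi^\dagger_{\bar a\downarrow}$ exchanges the two currents. Thus $2\pi\int X=(N+2)(K_I-K_S)$, and similarly for each block. Equation (18) becomes

$$
\bar D=\frac{(N+2)(K_I-K_S)-\sum_A(K^A_I-K^A_S)}{N+1}.
$$

We can now write $K=\sum_\alpha K_\alpha$ and $\bar D=\sum_\alpha v_\alpha K_\alpha$ in terms of five commuting generators. The field $\psi_a$ is primary for each, with dimension $\eta_\alpha/2$. If its block has size $n$, the values are

| $K_\alpha$ | $v_\alpha$ | $\eta_\alpha$ |
|---|---|---|
| $K_I$ | $1$ | $\frac{3}{2(N+2)}$ |
| $K_S$ | $-1$ | $\frac{3}{2(N+2)}$ |
| $\sum_AK_I^A-K_I$ | $-\frac1{N+1}$ | $\frac{3}{2(n+2)}-\frac{3}{2(N+2)}$ |
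| $\sum_AK_S^A-K_S$ | $\frac1{N+1}$ | $\frac{3}{2(n+2)}-\frac{3}{2(N+2)}$ |
| $K-\sum_A(K_I^A+K_S^A)$ | $0$ | $1-\frac3{n+2}$ |

Covariance under a separate dilation in each sector gives $\langle0|\psi_a\,e^{i\sum y_\alpha K_\alpha}\psi_a^\dagger|0\rangle=\frac i{2\pi}\prod_\alpha(y_\alpha+i0)^{-\eta_\alpha}$. The constant is fixed by the free propagator, which is the case of equal $y_\alpha$. The asymptotic Green function, including its amplitude, is therefore

$$
\langle\Psi_a(x,t)\Psi^\dagger_a(0,0)\rangle\simeq
\frac{i\,e^{i\tau_ax/u}}{2\pi u}\prod_\alpha\Big(\frac{x}{u_\alpha}-t+i0\Big)^{-\eta_\alpha},\qquad
\frac1{u_\alpha}=\frac{1+v_\alpha}{2u_\rho}+\frac{1-v_\alpha}{2u_\sigma}. \tag{19}
$$

For $N=2$ this gives the FP exponents $3/8$, $3/8$, $1/4$ at the velocities $u_\rho$, $u_\sigma$, $u_r$. For $N\ge3$ two further singularities appear. As $N$ grows, the exponents at $u_\rho$ and $u_\sigma$ vanish like $1/N$ and the other three velocities merge. The result tends to $iZe^{i\tau_ax/u}/[2\pi(x-u_rt+i0)]$, the propagator of a quasiparticle.

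This does not yet settle the two dimensional problem, in which $N\to\infty$ must precede the low energy limit. For that we need an estimate uniform in $N$. We impose periodic transverse boundary conditions, so that (15) is diagonal in the transverse momentum $p$:

$$
G^{-1}(k,p,\omega)=\frac\omega Z-\xi-\Sigma,\qquad \xi=u\,[k-k_F(p)]. \tag{20}
$$

By (14), $\sqrt2\,V|p\rangle$ is an equal weight superposition of $N^2$ orthonormal states. They have particles at $p+q_1$ and $p+q_2$ and a hole at $p+q_1+q_2$. Each is an eigenstate of $T'=T-2t_\perp\cos p$, with eigenvalue $E$ equal to $2t_\perp$ times (17). Define

$$
m(\ell)=\frac1{N^2}\sum_{q_1q_2}\frac{\ell}{\sqrt{E^2+\ell^2}} .
$$

Put $\ell=|\omega|+|\xi|$, $\mathcal G_0=(T'+i\ell)^{-1}$ and $Y=i\ell+\xi-\omega QMQ$. On the range of $Q$ we have the identity

$$
\mathcal G=\mathcal G_0+\mathcal G_0\,(Y+Y\mathcal GY)\,\mathcal G_0 ,
$$

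and the bounds

$$
\|Y\|\le2e^{|\theta|}\ell,\qquad
|\langle p|V\mathcal G_0V|p\rangle|\le\frac{m(\ell)}{2\ell},\qquad
\|\mathcal G_0V|p\rangle\|^2=\|\mathcal G_0^\dagger V|p\rangle\|^2\le\frac{m(\ell)}{2\ell^2}.
$$

Together with (16) and $\ell\ge{\rm Im}\,\omega$, these give

$$
|\Sigma|\le\frac72\,e^{3|\theta|}\sinh^2\!\theta\;\frac{|\omega|^2}{{\rm Im}\,\omega}\;m\big(|\omega|+|\xi|\big). \tag{21}
$$

To estimate $m$, write $|E|=8t_\perp|\sin\alpha_1\sin\alpha_2\sin\alpha_3|$, with $\alpha_{1,2}=q_{1,2}/2$ and $\alpha_1+\alpha_2+\alpha_3=\pi/2-p$. Any two of these angles are independent and uniform on grids of $N$ points modulo $\pi$. At fixed $\alpha_1$, the fraction of values of $\alpha_2$ with $|\sin\alpha_1\sin\alpha_2|\le z\le1$ is at most $\min(1,z/|\sin\alpha_1|)+1/N$. The average of this over $\alpha_1$ is at most $z\ln(e/z)+3/N$.

The largest of the three $|\sin\alpha_i|$ is at least $(|E|/8t_\perp)^{1/3}$. It is also at least $|\cos p|/3$, because $|\sin\sum\alpha_i|\le\sum|\sin\alpha_i|$. Thus $|E|\le y\le8t_\perp$ forces the product of the other two to be at most

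$$
z=\min\Big\{\frac{3y}{8t_\perp|\cos p|},\ \Big(\frac y{8t_\perp}\Big)^{2/3}\Big\}.
$$

The fraction $\Phi(y)$ of states with $|E|\le y$ is then at most $3z\ln(e/z)+9/N$. We insert this in $m(\ell)=\int_0^\infty\Phi(\ell w)\,w\,(1+w^2)^{-3/2}dw$. For $\delta=\ell/t_\perp\le1/2$ we obtain

$$
m(\ell)\le C\min\Big\{\frac{\delta\ln^2\delta}{|\cos p|},\ \delta^{2/3}|\ln\delta|\Big\}+\frac9N, \tag{22}
$$

where $C$ is a numerical constant.

The limit $N\to\infty$ of $G$ exists. For imaginary $\omega$, the $n$th term of the expansion of $\omega G$ in powers of $V$ is bounded by $|\tanh\theta|^n$. The series therefore converges uniformly in $N$, $k$ and $\omega$, at any coupling. Each term is a finite combination of Riemann sums of continuous functions of the transverse momenta, with coefficients independent of $N$. Vitali's theorem extends the convergence to the upper half plane. The same series shows that the limit is continuous in $k$ and that $\omega G\to1$ as $\omega\to i\infty$. The limiting spectral function $A(k,p,\omega)$ is thus normalized and weakly continuous in $k$.

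We now set $N=\infty$, so that $m(\ell)\to0$ as $\ell\to0$, uniformly in $p$. At $\omega=Z\xi+i\gamma$, Eqs. (20) and (21) give

$$
G^{-1}=\frac{i\gamma}{Z}-\Sigma,\qquad
\frac{|\Sigma|}\gamma\le\text{const}\,\Big(1+\frac{\xi^2}{\gamma^2}\Big)\,m(2|\xi|+\gamma).
$$

Let $\Gamma=|\xi|\sqrt{m(3|\xi|)}$, and let $\xi$ and $\gamma$ tend to zero with $\Gamma/\gamma\to0$. Considering $\gamma\le|\xi|$ and $\gamma\ge|\xi|$ separately, we see that $\Sigma/\gamma\to0$. Therefore

$$
\mathcal L(\gamma)\equiv\int d\omega'\,\frac{\gamma^2A(k,p,\omega')}{(\omega'-Z\xi)^2+\gamma^2}=-\gamma\,{\rm Im}\,G\ \longrightarrow\ Z .
$$

Let $\mu(\gamma)$ be the spectral weight in the window $|\omega'-Z\xi|\le\gamma$. Since $A\ge0$, for every $\epsilon>0$

$$
\mathcal L(\epsilon\gamma)-2\epsilon^2\mathcal L(\gamma)\le\mu(\gamma)\le(1+\epsilon^2)\,\mathcal L(\gamma/\epsilon).
$$

Taking the limit at fixed $\epsilon$, and then letting $\epsilon\to0$, gives

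$$
\mu(\gamma)\longrightarrow Z . \tag{23}
$$

The spectral function thus has a peak of weight $Z$ at the energy $Z\xi=u_r[k-k_F(p)]$, and no other low energy weight survives in the limit. The width of the peak is at most of order $\Gamma$. By (22), in units of $t_\perp$,

$$
\Gamma=O\big(|\xi|^{3/2}\,|\ln|\xi||\big)\quad(\cos p\neq0),\qquad
\Gamma=O\big(|\xi|^{4/3}\,|\ln|\xi||^{1/2}\big)\quad(\text{all }p). \tag{24}
$$

On the Fermi surface itself $\Gamma=0$, and $A$ contains the term $Z\delta(\omega)$.

The jump in the momentum distribution $n(k,p)=\int_{-\infty}^0A\,d\omega$ also follows from (23). Choose a small $\gamma_1$ such that $A(k_F,p,\omega)$ has no delta function at $-\gamma_1$. The weight below $Z\xi-\gamma_1$ is continuous at $\xi=0$. As $\xi\to0$, the weight in the window $\gamma_1$ differs from $Z$ by an amount that vanishes with $\gamma_1$. The weight in the narrower window $\gamma=Z|\xi|/2$ tends to $Z$, and it lies entirely below zero energy for $\xi<0$ and entirely above for $\xi>0$. Letting $\gamma_1\to0$, we find

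$$
n(k_F-0,p)-n(k_F+0,p)=Z \tag{25}
$$

for every $p$, including $p=\pm\pi/2$. This completes the derivation of (1).

The interchange of $x$ and $t$ can be checked in two further ways. First, the mixed branches found by FP for two chains satisfy $(\omega-u_\rho q)(\omega-u_\sigma q)=4t_\perp^2$. This curve is unchanged under $\omega\leftrightarrow q$, $u_\nu\to1/u_\nu$, $t_\perp\to-t_\perp/u$, as (8) requires.

Second, ordinary perturbation theory in the interaction can be applied to the periodic array at any $t_\perp$. Let $v=u\cosh\theta$ and $y=\omega-vk+2t_\perp\cos p+E$, and let a bar denote the average over $q_1,q_2$. Since $\overline y=\omega-vk$, the second order self-energy is

$$
\frac{\theta^2}2\,\overline{(\omega-y)^2/y}=\frac{\theta^2}2\Big(\omega^2\,\overline{1/y}-\omega-vk\Big).
$$

The last two terms change $\omega-vk$ into $\omega\cosh\theta-uk$ to this order, and the first is the leading term of $\Sigma$. This reproduces (15).

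Spin–charge separation alone therefore destroys the quasiparticle in every open array of finite width, but not in two dimensions, however different the two velocities are. Two questions lie beyond these results. Equation (24) is only an upper bound on the width, and we have not shown that the true width follows the golden rule estimate, of order $\xi^2$ up to logarithms at generic $p$. The method also requires all interacting modes to move in the same direction, so it does not cover the $g_2$ couplings that generate anomalous exponents.

---

[1] P. W. Anderson, Phys. Rev. Lett. **67**, 3844 (1991).

[2] M. Fabrizio and A. Parola, Phys. Rev. Lett. **70**, 226 (1993); cond-mat/9210016.

[3] X.-G. Wen, Phys. Rev. B **42**, 6623 (1990).

[4] D. Boies, C. Bourbonnais, and A.-M. S. Tremblay, Phys. Rev. Lett. **74**, 968 (1995); cond-mat/9604122, Sec. IV A.

[5] D. G. Clarke and S. P. Strong, Adv. Phys. **46**, 545 (1997); cond-mat/9709161.

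[6] E. Arrigoni, Phys. Rev. B **61**, 7909 (2000); cond-mat/9910114.

[7] P. Kopietz, V. Meden, and K. Schönhammer, cond-mat/9701023.

[8] N. Shannon, Y. Li, and N. d'Ambrumenil, cond-mat/9611071; L. Bartosch and P. Kopietz, cond-mat/9703205.

[9] J. Feldman, H. Knörrer, and E. Trubowitz, Commun. Math. Phys. **247**, 1 (2004).

[10] L. Balents, M. P. A. Fisher, and M. R. Zirnbauer, Nucl. Phys. B **483**, 601 (1997); P. Degiovanni, C. Grenier, and G. Fève, Phys. Rev. B **80**, 241307 (2009).

[11] S. Tomonaga, Prog. Theor. Phys. **1**, 27 (1946); J. Schwinger, Phys. Rev. **74**, 1439 (1948); D. J. Gross and R. Jackiw, Nucl. Phys. B **14**, 269 (1969).

[12] K. Hornbostel, Phys. Rev. D **45**, 3781 (1992); S. J. Brodsky, H.-C. Pauli, and S. S. Pinsky, Phys. Rep. **301**, 299 (1998).

[13] M. Gaudin, Nucl. Phys. **15**, 89 (1960).

[14] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

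[15] V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B **247**, 83 (1984); P. Goddard, A. Kent, and D. Olive, Phys. Lett. B **152**, 88 (1985).

[16] Y. Hu and B. Lian, arXiv:2109.13263.
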